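# Permanent self-trapping in a synthetic momentum state lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** In synthetic lattices of atomic momentum states, a condensate is seen to stop spreading once its interaction energy $U$ passes about four times the tunneling energy $J$. Experiments and simulations cover only finite times, and the best existing proof that atoms stay on an interior starting site requires $U>9J$. Here we prove, for the mean-field equation on a chain of any length, that a fixed fraction of the atoms released at the center stays there forever when $U\ge4.2J$. This constant is within 1% of the best that conservation laws, symmetry and continuity can give. For $U\ge5.4J$, more than half of the atoms stay, wherever they are released. The proofs rest on a new lattice inequality between interaction and tunneling energies. We also obtain phase-dependent trapping thresholds for two-site superpositions, and a strong-coupling current-phase relation with a controlled error.

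---

Laser-coupled momentum states form lattices in which single sites can be prepared and read out, and in which collisions act as a local attraction. An *et al.* [1] used such a lattice to observe macroscopic self-trapping near $U=4J$, a collapse of spreading that depends on the initial phase, and a nonsinusoidal current-phase relation (CPR). Josephson dynamics and self-trapping have since been seen in other momentum-space systems [2,3]. These experiments connect to a long history of work on nonlinear double wells [4,5] and chains [6,7].

Much less has been proved than observed. An energy argument rules out complete spreading for $U>4J$ [8,9], but does not say where the atoms are. Energy barriers against the motion of a localized state are also well known [10,11]. However, a proof that atoms stay on their starting site in a chain of arbitrary length appeared only recently. Shi and Wong [12] obtained it for $U>9J$ at an interior site or on a ring, and for $U\gtrsim7.22J$ at an end site. They left weaker interactions as an open problem, including the value $U/J\approx5.57$ of the self-trapping run shown in Ref. [1]. Here we close most of this gap. Complete proofs are given in the Supplementary Materials.

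We use the uniform-density mean-field model of Ref. [1]. With $\hbar=1$ and a global phase removed, it reads

$$i\dot\psi_n=-J(\psi_{n+1}+\psi_{n-1})-U|\psi_n|^2\psi_n. \tag{1}$$

The chain is infinite or has open ends, and the populations $\rho_n=|\psi_n|^2$ sum to one. Define

$$P=\sum_n\rho_n^2,\qquad T=2\sum_n\sqrt{\rho_n\rho_{n+1}}. \tag{2}$$

The energy $H=-2J\,\mathrm{Re}\sum_n\psi_n^*\psi_{n+1}-UP/2$ is conserved. If all atoms start on site $0$, then $H=-U/2$, so at all times

$$U(1-P)\le 2JT. \tag{3}$$

As in Refs. [8,12], we ask which distributions energy conservation allows. The answer depends on how large $P$ and $T$ can be together. Our main tool is that every normalized distribution obeys

$$3P^2\le y+y^2+y^3,\qquad y=1-T^2/4. \tag{4}$$

This is an equality for a single occupied site. For broad distributions it reduces to the sharp continuum inequality of Sz.-Nagy [13].

We first release the atoms at the center of the chain, or anywhere on an infinite chain, and write $p(t)=\rho_0(t)$. The state stays mirror symmetric, so emptying site $0$ means splitting the cloud into two equal halves. Splitting a profile into two separated copies preserves $T$ and halves $P$. By Eq. (3), the relevant scale is therefore

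$$U_*=J\sup_\rho\frac{4T}{2-P},\qquad 4.188J<U_*<4.2J, \tag{5}$$

where the supremum runs over all normalized distributions on $\mathbb Z$. **For every $U>U_*$ and all times,**

$$p(t)\ge\min\left\{\frac23,\ \frac{U-U_*}{11J}\right\}. \tag{6}$$

The threshold is essentially the limit of this type of argument. On the infinite chain, for every $U<U_*$, there is a symmetric state with the initial norm and energy and with $p=0$. For $U\le4.16J$, a continuous path of symmetric states with that norm and energy leads from the initial state to one with $p=0$.

The guaranteed fraction is small near $U_*$, but a second bound soon takes over. Whenever $p=p(t)<1$,

$$\frac UJ\le W(p)\equiv8\sqrt{\frac{1+p}{(1-p)(3+p)(1+p+2p^2)}}. \tag{7}$$

The function $W$ increases from $W(0)\approx4.62$, so $p(t)\ge W^{-1}(U/J)$ above this value. The self-trapping run of Ref. [1] has $U/J=520/93.3\approx5.57$, while $W(0.6)<5.54$. At those parameters, the model keeps more than 60% of the atoms on the starting site forever. The fraction $2/3$, guaranteed in Ref. [12] for $U>9J$, is reached here by $U=5.85J$.

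Symmetry can be given up at a modest cost. **For release on any site of any open chain,**

$$U\ge5.4J\quad\Longrightarrow\quad p(t)>\tfrac12\ \text{ for all }t. \tag{8}$$

This remains true for static tunnelings with arbitrary phases and amplitudes $|J_n|\le J$. The constant is again close to the limit of the method: for $U\le5.18J$, the initial energy allows a state with no population above $4/9$. On a uniform ring of $L\ge3$ sites, the conclusion of Eq. (8) holds for $U/J>\min\{6.4,\,5.4+8/L\}$.

Table I collects these thresholds. Since Eq. (3) holds with $|U|$ in place of $U$, they apply to either sign of the interaction.

**Table I.** Values of $|U|/J$ above which permanent trapping on the starting site is proved.

| Starting site | Ref. [12] | This work |
|---|---|---|
| Center of a chain | 9 | 4.2 |
| Any interior site | 9 | 5.4 |
| End of a chain | 7.22 | 5.4 |
| Ring of $L$ sites | 9 | $\min\{6.4,\,5.4+8/L\}$ |

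We next consider the two-site preparation of Ref. [1], $\psi_{-1}=1/\sqrt2$ and $\psi_0=e^{i\phi}/\sqrt2$, and now write $p=\rho_{-1}+\rho_0$. Suppose that the chain is symmetric about the occupied bond. The in-phase state has its own threshold,

$$U_0=J\sup_{P<1}\frac{4(T-1)}{1-P},\qquad 4.41J<U_0<4.46J. \tag{9}$$

For all times,

$$\phi=0,\ \ U>U_0:\qquad p(t)\ge\min\left\{\frac9{10},\ \frac{U-U_0}{30J}\right\}, \tag{10}$$

$$\phi=\pi,\ \ U>\tfrac{40}{3}J:\qquad p(t)>\tfrac34. \tag{11}$$

On the infinite chain, energy and symmetry allow $p=0$ for $U<U_0$ in the first case and for $U<12J$ in the second. The two energetic thresholds thus differ by a factor of about three. Their order agrees with the observation that the in-phase state stops spreading first [1].

For other phases there is no mirror symmetry, and we use a separation of time scales. There are constants $c,C>0$, independent of $\phi$ and of the chain length, such that for large enough $U/J$,

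$$1-p(t)\le C(J/U)^2\qquad\text{for }0\le Jt\le e^{c\sqrt{U/J}}. \tag{12}$$

Over the same times, the mean displacement $\bar n=\sum_n(n+\frac12)\rho_n$ obeys

$$\bar n=\frac{J\sin\phi}{\Omega}\,\mathrm{sd}\!\left(\Omega t,\cos\frac\phi2\right)+O\!\left(\frac{J(1+Jt)}U\right),\qquad\Omega=\sqrt{2UJ}. \tag{13}$$

Here $\mathrm{sd}(x,k)$ is the Jacobi function of modulus $k$, and the error is uniform for $\phi$ in any closed subinterval of $(0,\pi)$.

Elliptic-function motion is familiar from the isolated double well [4,5]. Equations (12) and (13) show that it survives coupling to the whole lattice. At any fixed $Jt>0$, they imply that the number of sign reversals of the CPR grows at least in proportion to $\sqrt{U/J}$. Reversals were seen in the uniform-density simulations of Ref. [1]. At strong coupling they are plasma oscillations whose period depends on the initial phase. We have not evaluated the constants in Eqs. (12) and (13), and do not claim that these two formulas are accurate at the experimental couplings.

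In summary, the proved range of permanent self-trapping now extends from $U>9J$ down to $U=4.2J$, and it includes the experimental working point. These results concern the mean-field model and omit trap inhomogeneity and quantum fluctuations. They do not locate the dynamical transition itself, which simulations place near $4J$ [6–8,12]. A proof in the remaining window will need dynamical information, such as control of the emitted waves.

## Supplementary Materials

We set $J=1$ and extend distributions on finite chains by zero. Equation (1) is locally Lipschitz on $\ell^2$ and conserves the norm. Its solutions are therefore global and unique, and they keep any mirror symmetry shared by the chain and the initial state.

### Lattice inequalities

#### Bond averages

Give the bond $(n,n+1)$ the weight $\ell_n=(\rho_n+\rho_{n+1})/2$. The weights sum to one and define an average $\langle f\rangle=\sum_n\ell_nf_n$. Introduce

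$$z_n=\frac{\rho_{n+1}-\rho_n}{\rho_{n+1}+\rho_n},\qquad v_n=\sum_{j>n}\rho_j-\sum_{j\le n}\rho_j,\qquad s^j_n=\begin{cases}+1,&n<j,\\-1,&n\ge j,\end{cases}$$

with $z_n=0$ on empty bonds. Let $Q=\sum_n\rho_n^3$.

Since $T=2\langle\sqrt{1-z^2}\rangle$, the Cauchy–Schwarz inequality gives $\langle z^2\rangle\le y$. Summation by parts, with $v_{n-1}-v_n=2\rho_n$, gives

$$\langle z\rangle=0,\qquad\langle zs^j\rangle=\rho_j,\qquad\langle zv\rangle=P. \tag{S1}$$

In particular $\rho_j^2\le y$, which is the known sharp bound on a single population [14].

Summing the identity

$$\tfrac12\rho_n(v_{n-1}^2+v_n^2)=\tfrac16(v_{n-1}^3-v_n^3)+\tfrac23\rho_n^3$$

gives $\langle v^2\rangle=(1+2Q)/3$. Cauchy–Schwarz applied to $\langle zv\rangle$ then yields

$$3P^2\le y(1+2Q). \tag{S2}$$

To bound $Q$, put $u_j=\sum_{i<j}\rho_i+\rho_j/2$. The covariance of $s^i$ and $s^j$ is $4G_{ij}$, where $G_{ij}=G_{ji}=u_i(1-u_j)\ge0$ for $i\le j$. Splitting the sum into $j<i$, $j=i$ and $j>i$,

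$$\sum_jG_{ij}\rho_j=\frac{1-u_i}2\Big(u_i-\frac{\rho_i}2\Big)^2+\rho_iu_i(1-u_i)+\frac{u_i}2\Big(1-u_i-\frac{\rho_i}2\Big)^2.$$

The right side equals $u_i(1-u_i)/2+\rho_i^2/8$, which is at most $(1+y)/8$.

By Eq. (S1), $Q$ is the covariance of $z$ with $\sum_j\rho_j^2s^j$. Using Cauchy–Schwarz and then $2\rho_i\rho_j\le\rho_i^2+\rho_j^2$,

$$Q^2\le4y\sum_{i,j}\rho_i^2\rho_j^2G_{ij}\le4y\sum_i\rho_i^3\sum_jG_{ij}\rho_j\le\tfrac12y(1+y)\,Q.$$

Thus $2Q\le y+y^2$. Inserting this in Eq. (S2) proves Eq. (4).

#### Bounds on the thresholds

Write $y=k^2$. We use

$$\sqrt{1-y}\le1-\tfrac y2-\tfrac{y^2}8-\tfrac{y^3}{16},\qquad\sqrt{1+y+y^2}\le1+\tfrac y2+\tfrac{3y^2}8.$$

For $\lambda>0$ and $b\ge\lambda/\sqrt3$, Eq. (4) then gives

$$4T+\lambda P\le8+g(k),\qquad g(k)=b\left(k+\tfrac12k^3+\tfrac38k^5\right)-4k^2-k^4-\tfrac12k^6.$$

For $b\le2.575$, we have $3bk\le4+4k^2$ and $7.5\,bk^3\le8k^2+15k^4$. Hence $g''\le-4$, and $g\le g(k_0)+g'(k_0)^2/8$ for any $k_0\in[0,1]$. Two evaluations suffice:

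| $\lambda$ | $b$ | $k_0$ | $g(k_0)$ | $g'(k_0)$ | Bound on $g$ |
|---|---|---|---|---|---|
| 4.2 | 2.425 | 0.34 | 0.39975… | 0.0154… | 0.3998 |
| 4.46 | 2.575 | 0.37 | 0.45703… | 0.0108… | 0.458 |

The first row gives $4T\le4.2(2-P)-0.0002$, so $U_*<4.2$. The second gives $4(T-1)\le4.46(1-P)-0.002$, so $U_0<4.46$.

For the lower bounds, take $\xi_n=a_{|n|}^2/5892$, with

$$(a_0,\dots,a_8)=(40,35,24,15,9,5,3,2,1)$$

and $a_n=0$ beyond. This distribution is normalized, and

$$T_\xi=\frac{11212}{5892}=1.90291\ldots,\qquad P_\xi=\frac{6340620}{5892^2}=0.18264\ldots \tag{S3}$$

It gives $U_*>4.188$ and $U_0>4.41$, completing Eqs. (5) and (9).

### Single-site dynamics

#### Release at the center

To prove Eq. (6), keep $\rho_n$ for $n\ge0$ and replace it by $p\,4^n$ for $n<0$. By mirror symmetry, the new sequence has total weight $\mu/2$, where $\mu=1+5p/3$. After normalization it has

$$T'=\frac{T+8p/3}{\mu},\qquad P'\ge\frac{2P}{\mu^2}.$$

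The definition of $U_*$ gives $4T'\le U_*(2-P')$. With $1/\mu\ge1-5p/3$, this implies

$$2T+\tfrac{16}3p\le U_*\left[1-P+\tfrac53p(1+P)\right].$$

If $p\le2/3$, symmetry gives $P\le p^2+(1-p)^2/2\le1/2$. Combining with Eq. (3),

$$\tfrac12(U-U_*)\le(U-U_*)(1-P)\le\left(\tfrac52U_*-\tfrac{16}3\right)p\le\tfrac{11}2p.$$

This proves Eq. (6).

For Eq. (7), let $s=s^0$. Symmetry gives $v_{-1}=p=-v_0$, so $vs=|v|$ lies in $[p,1]$. Write its mean as $\bar v=\frac12\sum_n\rho_n(|v_{n-1}|+|v_n|)$. Site $0$ contributes $p^2$, and each side telescopes to $(1-p^2)/4$. Hence $\bar v=(1+p^2)/2$.

Since $\langle(1-|v|)(|v|-p)\rangle\ge0$, the variance of $vs$ is at most

$$D=(1-\bar v)(\bar v-p)=\tfrac14(1-p)^3(1+p).$$

By Eq. (S1), $zs$ has mean $p$, variance at most $y-p^2$, and covariance $P-p\bar v$ with $vs$. Therefore $P\le p\bar v+\sqrt{D(y-p^2)}$. Equation (3) and Cauchy–Schwarz now give

$$U(1-p\bar v)\le4\sqrt{1-y}+U\sqrt{D(y-p^2)}\le\sqrt{(16+U^2D)(1-p^2)}.$$

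Squaring yields Eq. (7), because

$$(1-p\bar v)^2-D(1-p^2)=\tfrac14(1-p)^2(3+p)(1+p+2p^2).$$

Finally,

$$\frac{d\ln W^2}{dp}=\frac2{1-p^2}-\frac1{3+p}-\frac{1+4p}{1+p+2p^2}>2-\frac13-\frac53=0,$$

where the last fraction is below $5/3$ because $10p^2-7p+2>0$. So $W$ is increasing.

#### Release at an arbitrary site

We show that every distribution with $\rho_0=1/2$ satisfies

$$2T<5.4\,(1-P). \tag{S4}$$

For $U\ge5.4$, Eq. (3) then prevents the continuous function $p(t)$ from reaching $1/2$, which proves Eq. (8). Equation (3) also holds for complex tunnelings with $|J_n|\le1$, so that case is included.

Note that $1/4\le P\le1/2$. Suppose first that $P\le0.39$. No population exceeds $1/2$, so $Q\le P/2$, and Eq. (S2) gives

$$\left(\frac{2T}{1-P}\right)^2\le\frac{16(1+P-3P^2)}{(1+P)(1-P)^2}.$$

On $[0.25,0.39]$, the logarithmic derivative of the right side is

$$\frac2{1-P}-\frac1{1+P}-\frac{6P-1}{1+P-3P^2}>2.6-0.8-1.5>0.$$

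Its value at $P=0.39$ is below $28.9<5.4^2$, as required.

Now suppose that $P>0.39$. Let $q$ be the largest population off site $0$, and set $r=1/2-q$. From $P\le1/4+q/2$ we get $r<1/4$. Then

$$P\le\tfrac14+q^2+r^2=\tfrac12-r+2r^2$$

forces $r<1/6$.

After a reflection, $q$ sits at a site $j\ge1$. With $a_n=\sqrt{\rho_n}$, reversing the order of sites $1,\dots,j$ changes $T$ by $2(a_0-a_{j+1})(a_j-a_1)\ge0$. We may thus take $j=1$. Apply Cauchy–Schwarz to the bonds other than $(0,1)$, whose inner ends carry total population $1$ and whose outer ends carry $r$. This gives

$$T\le\sqrt{1-2r}+2\sqrt r\le1-r-\tfrac12r^2+2\sqrt r.$$

Consequently,

$$5.4(1-P)-2T\ge0.7+7.4r-9.8r^2-4\sqrt r.$$

The right side is positive at $r=0$. For $0<r<1/6$, the bound $4\sqrt r\le0.7+40r/7$ shows that it exceeds $r(1.68-9.8r)>0$. This proves Eq. (S4).

#### Rings

Take again $\rho_0=1/2$. Some bond of the ring contributes at most $2/L$ to $T$. Cutting it, and using Eq. (S4) with $1-P\ge1/2$, gives $2T<(5.4+8/L)(1-P)$.

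For the bound independent of $L$, use mirror symmetry about site $0$. If $P\le3/8$, then $2T\le4\le6.4(1-P)$.

Otherwise, let $q$ be the population of the opposite site, with $q=0$ for odd $L$. The bound $P\le1/4+q^2+(1/2-q)^2/2$ forces $q>1/3$. Every bond then has an end among the remaining sites, whose total population is below $1/6$. Choose one such end per bond. The chosen populations sum to some $X<1/3$, and those of the other ends sum to $2-X$. Hence

$$2T\le4\sqrt{X(2-X)}<3<6.4(1-P).$$

In both cases, Eq. (3) excludes $\rho_0=1/2$ when $U>6.4$.

#### Limits of the conservation laws

On the infinite chain, any distribution obeying Eq. (3) is realized at exactly the initial energy by

$$\psi_n=\sqrt{\rho_n}\,e^{i\alpha|n|},\qquad\cos\alpha=\frac{U(1-P)}{2T}.$$

It therefore suffices to exhibit distributions.

For $U<U_*$, choose a finitely supported profile with $4T/(2-P)>U$. Two mirror copies of half weight, placed on either side of an empty site $0$, obey Eq. (3).

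For $U\le4.16$, we construct a path in two stages. The first is $\rho=x\delta_0+(1-x)\xi$, with $x$ decreasing from $1$ to $0$. Along it,

$$\frac{\rho_0}{1-x}\ge\xi_0+x+x^2\ge\big(\sqrt{\xi_0}+0.95x\big)^2.$$

Using Eq. (S3), $\xi_0=0.2715\ldots$ and $4\sqrt{\xi_1}>1.82$, we find

$$T\ge(1-x)(1.9+1.7x),\qquad1-P\le(1-x)(0.82+0.64x).$$

Thus $2T\ge4.6(1-P)$ throughout this stage.

In the second stage, let $\xi^{(x)}$ interpolate linearly between consecutive integer translates of $\xi$. Take $\rho=(\xi^{(x)}+\xi^{(-x)})/2$ for $0\le x\le9$. Since $T$ is concave in $\rho$, we have $T\ge T_\xi$. Also,

$$2P\ge P_\xi-\tfrac14\sum_n(\xi_{n+1}-\xi_n)^2=\frac{6340620-354595}{5892^2}>0.1724.$$

Hence $2T>4.16(1-P)$, and site $0$ is empty at $x=9$.

Finally, the distribution $\rho_n=\rho_{-1-n}=\frac49\,9^{-n}$, $n\ge0$, has $T=14/9$ and $P=2/5$. It obeys Eq. (3) up to $U=140/27>5.18$.

### Two-site dynamics

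#### In-phase and out-of-phase states

The initial energy is $H=-\cos\phi-U/4$. For $\phi=0$ or $\pi$, the solution obeys $\psi_{-1-n}=\psi_n\cos\phi$. Define the normalized half profile $\chi_n=2\rho_n$ for $n\ge0$, so that $\chi_0=p$. Energy conservation gives

$$\tfrac U4(1-P_\chi)\le T_\chi-(1-p)\cos\phi. \tag{S5}$$

For $\phi=0$, attach the tail $p\,4^n$, $n<0$, to $\chi$. This adds $p/3$ to the weight and $4p/3$ to $T$. Normalizing and using the definition of $U_0$,

$$4(T_\chi+p-1)\le U_0\left(1-P_\chi+\tfrac23p\right).$$

With Eq. (S5), this gives $(U-U_0)(1-P_\chi)\le3p$. If $P_\chi\le0.9$, Eq. (10) follows.

Otherwise some $\chi_j>0.9$, and $\chi_j^2\le1-T_\chi^2/4$ gives $T_\chi<0.88$. Equation (S5) then forces $p>0.12$. So $j=0$ and $p>0.9$, completing Eq. (10).

For $\phi=\pi$, Cauchy–Schwarz gives $T_\chi\le2\sqrt{1-p}$. Also $1-P_\chi\ge2p(1-p)$. At $p=3/4$, Eq. (S5) would require $3U/32\le5/4$. Continuity proves Eq. (11).

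Conversely, any half profile with $p=0$ that obeys Eq. (S5) can be given the initial energy by a phase gradient, provided $T_\chi\ge1$. Such profiles exist for $U<U_0$ at $\phi=0$, by the definition of $U_0$. At $\phi=\pi$, broad profiles with $T_\chi\to2$ work for $U<12$.

#### Confinement at strong coupling

We use the standard method of averaging over one fast phase [15,16]. Put $\epsilon=U^{-1/2}$, and write

$$\psi_{0,-1}=\sqrt{\frac{1-m\pm\Delta}2}\,e^{i(\gamma\pm\theta/2)},\qquad\psi_n=w_ne^{i\gamma}\quad(n\ne0,-1),$$

where $m=\|w\|^2=1-p$. The phase $\gamma$ is conjugate to the conserved norm and drops out. The remaining canonical pairs are $(\Delta/2,\theta)$ and $(w,w^*)$. Up to a constant, $H=h+F$, with

$$h=\frac U2m,\qquad F=-\frac U4(\Delta^2+m^2)-\frac U2\sum_n|w_n|^4-2\,\mathrm{Re}\sum_n\psi_n^*\psi_{n+1}.$$

Let $B$ be the real set $|\Delta|\le4\epsilon$, $\|w\|\le\epsilon$, $\theta\in\mathbb R$. Let $B_r$ be its complex $r$-neighborhood in the norm

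$$\max\{|\Delta|/\epsilon,\ |\theta|,\ \|w\|/\epsilon,\ \|w^*\|/\epsilon\},$$

with $w$ and $w^*$ treated as independent. For a function $G$, let $\|G\|_r$ be the supremum of the norm of its Hamiltonian vector field on $B_r$.

For small $\epsilon$, $F$ is analytic on $B_1$. There $\partial_\Delta F=O(1/\epsilon)$, while the derivatives in $\theta$, $w$ and $w^*$ are $O(1)$. So $\|F\|_1\le a=A/\epsilon$, with $A$ independent of the chain length. The flow $\Phi_h^t$ only rotates $w$, preserves each $B_r$, and has period $\tau=4\pi\epsilon^2$. The small parameter is $\eta=\tau a=O(\epsilon)$.

Suppose that $H=h+Z+R$ on $B_r$, with $\{Z,m\}=0$, $\|Z\|_r\le2a$ and $\|R\|_r\le b\le a$. Let $\bar R$ be the average of $R$ along $\Phi_h^t$. The function

$$S=\pm\frac1\tau\int_0^\tau t\,(R-\bar R)\circ\Phi_h^t\,dt,$$

with the sign chosen so that $\{h,S\}=\bar R-R$, has $\|S\|_r\le\tau b$. Its time-one flow transforms $H$ into $h+(Z+\bar R)+R_+$, where

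$$R_+=\int_0^1\{Z+(1-x)\bar R+xR,\,S\}\circ\Phi_S^x\,dx.$$

Cauchy estimates for the bracket and for the derivative of $\Phi_S^x$ give $\|R_+\|_{r-\delta}\le C_0\eta b/\delta$ whenever $C_0\eta\le\delta<r$. Here $C_0$ is an absolute constant.

Start from $Z=0$ and $R=F$, and take $\delta=2C_0\eta$. Each step halves $b$, so the bound on $Z$ persists. After $N=\lfloor1/(2\delta)\rfloor$ steps, the remainder obeys $\|R\|_{1/2}\le2^{-N}a$. The total transformation is real and within $2\eta$ of the identity on $B_{1/2}$, so it is invertible near $B$.

In the new variables, only the remainder changes $\|w\|$. Since $w(0)=0$, transforming back gives

$$\|w(t)\|\le4\eta\epsilon+A\,2^{-N}t$$

as long as the orbit stays in $B$. Because $N$ is of order $1/\epsilon$, this is $O(\epsilon^2)$ for $t\le e^{c/\epsilon}$ with a suitable $c>0$. Energy conservation then reads

$$\tfrac U4\Delta^2+\cos\theta=\cos\phi+O(\epsilon^2). \tag{S6}$$

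Thus $|\Delta|\le3\epsilon$ for small $\epsilon$, and the orbit cannot reach the boundary of $B$ during this time. This proves Eq. (12).

#### Current-phase relation

Set $s=\Omega t$ and $\zeta=\Omega\Delta/2$. With the bounds just proved, Eq. (1) gives

$$\frac{d\theta}{ds}=\zeta+O(\epsilon^2),\qquad\frac{d\zeta}{ds}=\sin\theta+O(\epsilon^2).$$

By Eq. (S6), the pendulum energy $E=\zeta^2/2+\cos\theta$ stays within $O(\epsilon^2)$ of $\cos\phi$.

For $\phi$ in a closed subinterval of $(0,\pi)$, the motion lies in a compact annulus of pendulum oscillations about $\theta=\pi$. On this annulus there are smooth energy-angle coordinates $(E,\alpha)$, with frequency $\omega(E)$. In these coordinates,

$$\frac{d\alpha}{ds}=\omega(E)+O(\epsilon^2)=\omega(\cos\phi)+O(\epsilon^2).$$

So $\zeta$ stays within $O(\epsilon^2(1+s))$ of the pendulum solution starting at $(\theta,\zeta)=(\phi,0)$. That solution obeys

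$$(d\zeta/ds)^2=\sin^2\phi+\zeta^2\cos\phi-\zeta^4/4,$$

and equals $\sin\phi\;\mathrm{sd}(s,\cos\frac\phi2)$.

The velocity $d\bar n/dt$ is the sum of the bond currents $2\,\mathrm{Im}\,\psi_n^*\psi_{n+1}$. Bonds that do not touch the initial pair contribute at most $2m$ in total. Let $m_R$ and $m_L$ be the populations to the right and left of the pair. The continuity equations for the other three bonds give

$$\Big|\bar n-\tfrac12\Delta-\tfrac32(m_R-m_L)\Big|\le2\int_0^tm\,dt'.$$

Hence $\bar n=\zeta/\Omega+O(\epsilon^4(1+t))$, which proves Eq. (13).

To count reversals, fix $t>0$ and a closed interval of phases in $(0,\pi)$. Let $K$ be the complete elliptic integral of the first kind. Since $K$ is strictly increasing, $\Omega t/[2K(\cos\frac\phi2)]$ sweeps a range of length proportional to $\sqrt U$ across this interval. At its successive half-integer values, the leading term of Eq. (13) alternates between $\pm2\cos(\phi/2)/\Omega$. These values are of order $U^{-1/2}$, while the error is $O(U^{-1})$. For large $U$, the exact $\bar n$ therefore changes sign between each consecutive pair.
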